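\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Os}{\Omega_\star}
\newcommand{\bOs}{\overline{\Omega}_\star}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp minimax rates for nonparametric classification\\ with missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax excess risk in the anova framework of Sell, Berrett and Cannings for classification with missing features. The result covers all values of their tail, smoothness and margin exponents. The rate was previously known up to a polylogarithmic factor and under two restrictions on these exponents. We show that it contains no logarithm, except at one critical tail exponent, where it contains exactly one. We also find the rate, for all exponents, when the features are missing completely at random. It agrees with the general rate up to an explicit threshold for the margin exponent, beyond which it is polynomially or exponentially faster. Finally, we study adaptation. An unknown anova structure costs a logarithm in general, and nothing under a signal strength condition. If the smoothness is also unknown, the cost can be polynomial, but it is at most polylogarithmic when the features are missing completely at random.
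\end{abstract}

\section{Introduction}

Training sets for classification are often incomplete, for example because they combine sources that record different variables \citep{little}. Discarding the incomplete records may leave little or no data. It is therefore natural to ask how much each partially observed record can contribute, and how the answer depends on the mechanism that removed its entries.

\citet{sbc} proposed a nonparametric framework for this question. The regression function is a sum of anova components $f_\omega$, indexed by patterns $\omega\in\{0,1\}^d$, and the components not lying below a given antichain $\Os$ vanish. Let $n_\omega$ be the number of records in which all $d_\omega$ variables of $\omega$ are observed. Under tail, smoothness and margin conditions with exponents $\gamma_\omega$, $\beta_\omega$ and $\alpha$, their main theorem places the minimax excess risk between constant multiples of
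\begin{equation}\label{old}
R:=\max_{\omega\in\Os}n_\omega^{-\frac{\beta_\omega\gamma_\omega(1+\alpha)}{\gamma_\omega(2\beta_\omega+d_\omega)+\alpha\beta_\omega}}
\qquad\text{and}\qquad R\,\log_+^{(1+\alpha)/2}\Bigl(\min_{\omega\in\Os}n_\omega\Bigr).
\end{equation}
It assumes that
\begin{equation}\label{oldcond}
\min_{\omega\in\Os}\gamma_\omega>\max_{\omega\in\Os}\beta_\omega/d_\omega
\qquad\text{and}\qquad
\max_{\omega\in\Os}\alpha\beta_\omega\le\min_{\omega\in\Os}d_\omega .
\end{equation}

Our main result, Theorem~\ref{t1}, closes the gap in \eqref{old} and removes both conditions in \eqref{oldcond}, for the same class of distributions. A pattern $\omega$ contributes its term in $R$ when $\gamma_\omega>\beta_\omega/(2\beta_\omega+d_\omega)$. It contributes $n_\omega^{-\gamma_\omega}\log n_\omega$ when equality holds, and $n_\omega^{-\gamma_\omega}$ when the tails are heavier.

Under \eqref{oldcond}, the rate is the same whether or not the features are missing completely at random (MCAR). Theorem~\ref{t2} shows that this fails for large margin exponents. It gives the MCAR rate for all exponents, and the contribution of $\omega$ changes exactly when $\alpha\beta_\omega(\gamma_\omega-1)>\gamma_\omega d_\omega$. Beyond this threshold there is a new polynomial regime, in which the margin condition constrains the sum of the components but not each of them, and there is an exponential regime.

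We then ask what a classifier needs to know. The rate of Theorem~\ref{t1} is attained without knowledge of the tail and margin parameters. Theorem~\ref{t3} removes the need to know $\Os$, at a logarithmic cost in general and at no cost under the signal strength condition of \citet{sbc}. Theorem~\ref{t4} shows that this logarithm is needed. It also shows that no classifier can adapt to both $\Os$ and the smoothness without a polynomial loss. In the MCAR case, Theorem~\ref{t5} provides a classifier with no inputs besides the data that attains all the polynomial rates up to logarithmic factors.

Minimax theory for prediction with missing features has mainly concerned parametric models; see \citet{cz}, \citet{ayme} and \citet{rc}. For complete data, \citet{at} obtained fast rates under the margin condition, and \citet{gkm} studied the effect of tails. \citet{rcs} introduced the lower density used below, and obtained rates up to logarithms when $\gamma>\beta/(2\beta+d)$ and $\alpha\beta\le d$. The closest complete-data result is that of \citet{zl}, who work under a local second-order smoothness condition and without anova structure. Their upper bound already has the three tail regimes above. Their lower bound lacks the critical logarithm, and it stops at the analogue of our threshold for the margin exponent. Informative missingness acts in our proofs as a covariate shift, a problem studied by \citet{km} and \citet{zh}. Joint adaptation to structure and smoothness in the white noise model was studied by \citet{gl}.

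We use the following notation. A pattern $\omega\in\{0,1\}^d$ is identified with a subset of $[d]=\{1,\dots,d\}$ of size $d_\omega$, and $\preceq$, $\prec$, $\wedge$, $\vee$ denote inclusion, strict inclusion, intersection and union. The vectors of zeros and ones are $\mathbf 0$ and $\mathbf 1$, and $e_j$ is the $j$th basis vector. For a set $\Omega$ of patterns, $\overline\Omega:=\{\omega':\omega'\preceq\omega\text{ for some }\omega\in\Omega\}$. The vector $x^\omega$ is $x$ with the entries outside $\omega$ set to zero, and $B^\omega_r(x):=\{z\in\mathbb R^d:\|z^\omega-x^\omega\|<r\}$. We write $\I$ for an indicator, $\log_+x:=\log(x\vee e)$ and $\cT:=\{1,\frac12,\frac14,\dots\}$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $d$, on the parameters of the class and on the constants $K$ and $L$ introduced below. They never depend on the distribution, the sample size, the observed patterns or the tuning parameter $\lambda$.

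\section{Statistical setting and minimax results}

We first recall the model of \citet{sbc}. Let $(X,Y,O)\sim Q$ take values in $\mathbb R^d\times\{0,1\}\times\{0,1\}^d$. From $n$ independent copies we observe $(X_i^{O_i},Y_i,O_i)_{i\in[n]}$, and we classify a fully observed test point. Write $\mu$ for the law of $X$ and $\mu^o$ for its law given $O=o$. Let $\eta_\omega(x):=\PP(Y=1\mid X^\omega=x^\omega)$ and $\eta:=\eta_{\mathbf 1}$. The anova components are
\begin{equation}\label{anova}
f_\omega:=\sum_{\omega'\preceq\omega}(-1)^{d_\omega-d_{\omega'}}\bigl(\eta_{\omega'}-\tfrac12\bigr),
\qquad\text{so that}\qquad \eta_\omega=\tfrac12+\sum_{\omega'\preceq\omega}f_{\omega'} .
\end{equation}

Fix a set $\cO\subseteq\{0,1\}^d$ and an antichain $\Os\notin\{\emptyset,\{\mathbf 0\}\}$. Fix also $\boldsymbol\gamma\in[0,\infty)^d$, $\boldsymbol\beta\in(0,1]^d$, $\alpha\ge0$, $c_{\rm E}\in[0,1/4]$ and $C_{\rm L},C_{\rm S},C_{\rm M}\ge1$. For $\omega\ne\mathbf 0$, let $\gamma_\omega:=\min_{j\in\omega}\gamma_j$, $\beta_\omega:=\min_{j\in\omega}\beta_j$ and
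\[
\rho_\omega(x):=\min_{o\in\cO:\,\omega\preceq o}\ \inf_{0<r<1}r^{-d_\omega}\mu^o\bigl(B_r^\omega(x)\bigr),
\]
where an empty minimum is infinite. Put $\beta_{\mathbf 0}:=1$.

\begin{definition}\label{def}
The class $\cQ=\cQ(\Os)$ consists of the distributions satisfying the following conditions.
\begin{description}
\item[(Miss)] $\PP(O=o)>0$ and $\PP(Y=1\mid X^\omega,O=o)=\eta_\omega(X)$ whenever $\omega\preceq o\in\cO$.
\item[(E)] $f_\omega\equiv0$ for $\omega\notin\bOs$, and $\int f_\omega^2\,d\mu^o\ge c_{\rm E}$ whenever $\omega\in\Os$ and $\omega\preceq o\in\cO$.
\item[(L)] $\mu(\rho_\omega<\xi)\le C_{\rm L}\xi^{\gamma_\omega}$ for all $\xi>0$ and $\omega\ne\mathbf 0$.
\item[(S)] $|f_\omega(x)-f_\omega(z)|\le C_{\rm S}\|x^\omega-z^\omega\|^{\beta_\omega}$ for all $x,z\in\supp\mu$ and $\omega\neq\mathbf 0$.
\item[(M)] $\mu(|\eta-\frac12|<t)\le C_{\rm M}t^\alpha$ for all $t>0$.
\end{description}
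\end{definition}

This is the class denoted $\cQ'_{\rm Miss}$ by \citet{sbc}. As they do, we condition throughout on $O_i=o_i$, for fixed $o_1,\dots,o_n\in\cO$. The \emph{available cases} for $\omega$ are $N_\omega:=\{i:\omega\preceq o_i\}$, and $n_\omega:=|N_\omega|$. For a data-dependent classifier $\hat C$ and a class $\cQ'$, define
\begin{gather*}
\mathcal E(\hat C):=\int|2\eta-1|\,\I\bigl\{\hat C\ne\I\{\eta\ge\tfrac12\}\bigr\}\,d\mu,\\
\mathcal R(\hat C,\cQ'):=\sup_{Q\in\cQ'}\EE_Q\bigl\{\mathcal E(\hat C)\bigm| O_1=o_1,\dots,O_n=o_n\bigr\},\qquad
\mathcal M(\cQ'):=\inf_{\hat C}\mathcal R(\hat C,\cQ').
\end{gather*}
Let $q_\omega:=2+d_\omega/\beta_\omega$. Put $\psi_\omega(m):=1$ for $0\le m<1$, and for $m\ge1$ put
\[
\psi_\omega(m):=\begin{cases}
m^{-\gamma_\omega(1+\alpha)/(\gamma_\omega q_\omega+\alpha)}&\text{if }\gamma_\omega q_\omega>1,\\
m^{-\gamma_\omega}\log_+m&\text{if }\gamma_\omega q_\omega=1,\\
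m^{-\gamma_\omega}&\text{if }\gamma_\omega q_\omega<1.
\end{cases}
\]

\begin{theorem}\label{t1}
Let $\boldsymbol\gamma\in[0,\infty)^d$, $\boldsymbol\beta\in(0,1]^d$ and $\alpha\ge0$ be arbitrary. Suppose that $c_{\rm E}\le(16|\Os|)^{-1}$, $C_{\rm L}\ge2^{(2d+3)\|\boldsymbol\gamma\|_\infty}$ and $C_{\rm M}\ge4^\alpha$. Then, for all $n$ and all $o_1,\dots,o_n\in\cO$,
\[
\mathcal M(\cQ)\asymp\max_{\omega\in\Os}\psi_\omega(n_\omega).
\]
\end{theorem}

The three conditions on the constants are used only for the lower bound, and they follow from the hypotheses of Theorem~1 of \citet{sbc}. Some such conditions are needed; for instance, $\cQ$ is empty if $C_{\rm M}<2^\alpha$. The first line in the definition of $\psi_\omega$ is the term appearing in \eqref{old}, so the earlier lower bound was the sharp one. When $\beta_\omega=1$, the components in our lower bound are restrictions of functions whose derivatives of each order are bounded uniformly in $n$. Thus higher-order smoothness alone would not improve the rate.

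The class $\cQ$ allows the training features to be distributed very differently from the test point. To isolate this effect, fix $K\ge1$ and let
\[
\cQ_{\rm MCAR}:=\{Q\in\cQ:O\text{ is independent of }(X,Y)\},\qquad
\cQ_K:=\{Q\in\cQ:\mu^o\le K\mu\text{ for all }o\in\cO\}.
\]
The class $\cQ_K$ contains $\cQ_{\rm MCAR}$. It also contains every $Q\in\cQ$ with $\min_{o\in\cO}\PP(O=o)\ge1/K$, whatever the missingness mechanism. Let $D_\omega:=d_\omega\gamma_\omega/(\gamma_\omega-1)$ if $\gamma_\omega>1$, and $D_\omega:=\infty$ otherwise. Note that $D_\omega$ is nondecreasing in $\omega$. Define
\[
\psi^\circ_\omega(m):=\begin{cases}\psi_\omega(m)&\text{if }\alpha\beta_\omega\le D_\omega,\\
(m\vee1)^{-\beta_\omega(1+\alpha)/(2\beta_\omega+D_\omega)}&\text{if }\alpha\beta_\omega>D_\omega.\end{cases}
\]
Finally, let $\omega_\star:=\bigvee_{\omega\in\Os}\omega$ be the set of active variables, and consider the condition
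\begin{equation}\label{H}
\alpha\beta_{\omega_\star}>D_{\omega_\star}\quad\text{and}\quad\omega_\star\preceq o\ \text{ for some }o\in\cO. \tag{H}
\end{equation}

\begin{theorem}\label{t2}
Let $\boldsymbol\gamma$, $\boldsymbol\beta$ and $\alpha$ be arbitrary. Suppose that $c_{\rm E}\le(16|\Os|)^{-1}$, and that $C_{\rm L}$ and $C_{\rm M}$ exceed a constant depending only on $(d,\alpha,\boldsymbol\beta,\boldsymbol\gamma)$.
\begin{enumerate}
\item[(i)] If \eqref{H} fails, then $\mathcal M(\cQ_{\rm MCAR})\asymp\mathcal M(\cQ_K)\asymp\max_{\omega\in\Os}\psi^\circ_\omega(n_\omega)$.
\item[(ii)] If \eqref{H} holds, then $e^{-n_{\min}}\lesssim\mathcal M(\cQ_{\rm MCAR})\le\mathcal M(\cQ_K)\lesssim e^{-cn_{\min}}$, where $n_{\min}:=\min_{\omega\in\Os}n_\omega$.
\end{enumerate}
\end{theorem}

The reason for the new rates is that, within $\cQ_K$, condition (L) forces every ball $B_r^\omega(x)$ centred in the support to have mass at least of order $r^{D_\omega}$. Under \eqref{H}, this is compatible with (M) only if $\eta$ is bounded away from $1/2$. The set $\cO$ enters \eqref{H} because (L) constrains only those marginals that can be observed.

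As an example, take the additive model $d=2$, $\Os=\{e_1,e_2\}$, with $\beta_j=1$, $\gamma_j=2$, $\alpha=6$ and $n_{e_1}=n_{e_2}=m$. The rate over $\cQ$ is $m^{-7/6}$. Over $\cQ_{\rm MCAR}$, it is $m^{-7/4}$ if $\cO=\{e_1,e_2\}$, and it is exponential if $\mathbf 1\in\cO$.

\section{Local anova classifiers and the cost of adaptation}

We choose the number of neighbours separately for each pattern and each point, by a balancing rule of the type used by \citet{kpotufe}. Let $n_\omega\ge1$ and $\lambda\ge1$. Order $N_\omega$ by $\|X_i^\omega-x^\omega\|$, breaking ties by index, and let $r_{\omega,k}(x)$ be the $k$th distance. Put
\[
\hat s_{\omega,\lambda}(x):=\min_{k\in[n_\omega]}\Bigl\{r_{\omega,k}(x)^{\beta_\omega}+\sqrt{\lambda/k}\Bigr\}.
\]
Let $\hat\eta_{\omega,\lambda}(x)$ be the mean of the first $k$ labels, where $k$ is the smallest minimiser. Define $\hat f_{\omega,\lambda}$ by substituting these estimators into \eqref{anova}. The upper bounds in Theorems~\ref{t1} and~\ref{t2}(i) are attained by
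\[
\hat C_\star(x):=\I\Bigl\{\sum_{\omega\in\bOs}\hat f_{\omega,1}(x)\ge0\Bigr\},
\]
which uses only $\Os$ and $\boldsymbol\beta$. When $\Os$ is unknown, we retain a component once a confidence interval excludes zero. This is a pointwise version of the thresholding step in the HAM classifier of \citet{sbc}.

\begin{algorithm}[The classifier $\hat C_\lambda$]
The inputs are the data, $\boldsymbol\beta$, a number $L\ge2^dC_{\rm S}$, $\lambda\ge1$ and a test point $x_0$.
\begin{enumerate}
\item For each $\omega$ with $n_\omega\ge1$, set $\hat w_\omega:=L\sum_{\omega'\preceq\omega}\hat s_{\omega',\lambda}$.
\item Put $\omega$ in $\hat\Omega$ if $|\hat f_{\omega,\lambda}(x)|>\hat w_\omega(x)$ for some $x\in\{x_0\}\cup\{X_i^\omega:i\in N_\omega\}$. Then add to $\hat\Omega$ all patterns lying below its elements.
\item Output $\hat C_\lambda(x_0):=\I\{\sum_{\omega\in\hat\Omega}\hat f_{\omega,1}(x_0)\ge0\}$.
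\end{enumerate}
\end{algorithm}

Let $\cQ^+\subseteq\cQ$ be the subclass on which (L) also holds with $\mu^o$ in place of $\mu$, whenever $\omega\preceq o\in\cO$. This is the class on which the HAM classifier was analysed.

\begin{theorem}\label{t3}
\begin{enumerate}
\item[(i)] We have $\mathcal R(\hat C_\lambda,\cQ)\lesssim\max_{\omega\in\Os}\psi_\omega(n_\omega/\lambda)+ne^{-2\lambda}$.
\item[(ii)] If $c_{\rm E}>0$, there is a constant $C_0$ such that, whenever $\min_{\omega\in\Os}n_\omega\ge C_0\lambda$,
\[
\mathcal R(\hat C_\lambda,\cQ^+)\lesssim\max_{\omega\in\Os}\psi_\omega(n_\omega)+ne^{-2\lambda}.
\]
\end{enumerate}
\end{theorem}

We have $\psi_\omega(m)\ge\psi_\omega^\circ(m)\ge n^{-(1+\alpha)/2}$ for $m\le n$. Hence the term $ne^{-2\lambda}$ can be dropped if $\lambda=\log_+^2n$, or if $\lambda=(1+\bar\alpha)\log_+n$ for some $\bar\alpha\ge\alpha$. Part (ii) then gives the minimax rate with no logarithmic loss. Unlike the HAM classifier, $\hat C_\lambda$ does not use $\alpha$ or $\boldsymbol\gamma$, although it does use a bound on $C_{\rm S}$. The next result sets limits on further improvement.

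\begin{theorem}\label{t4}
Let $c_{\rm E}=0$, and let $C_{\rm L}$ and $C_{\rm M}$ be sufficiently large.
\begin{enumerate}
\item[(i)] Let $\Omega_0\subseteq\bOs$ be an antichain other than $\emptyset$ and $\{\mathbf 0\}$, and let $\omega\in\Os$ satisfy $\gamma_\omega q_\omega\ne1$. For every $\lambda\ge1$, every classifier $\hat C$ satisfies
\[
\mathcal R\bigl(\hat C,\cQ(\Omega_0)\bigr)\ge ce^{-2\lambda}\psi_\omega(n_\omega/\lambda)
\quad\text{or}\quad
\mathcal R\bigl(\hat C,\cQ(\Os)\bigr)\ge c\,\psi_\omega(n_\omega/\lambda).
\]
\item[(ii)] Let $d=2$, $\cO=\{e_1,\mathbf 1\}$, $\alpha=0$, $\boldsymbol\gamma=(1,1)$, $b\in(0,1]$ and $N:=n_{\mathbf 1}\ge1$. Let $\cQ^{(1)}$ be the class with $\Os=\{e_1\}$ and $\boldsymbol\beta=(b,b)$, and let $\cQ^{(2)}$ be the class with $\Os=\{\mathbf 1\}$ and $\boldsymbol\beta=(1,1)$. Then $\mathcal M(\cQ^{(1)}\cup\cQ^{(2)})\gtrsim N^{-2b}$ for every $n\ge N$.
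\end{enumerate}
\end{theorem}

To apply (i), suppose that every $o_i$ equals $\mathbf 1$, and take $\boldsymbol\gamma=\mathbf 1$, $\Omega_0=\{e_1\}$ and $\Os=\{\omega\}$ with $\omega=e_1+e_2$. The rate over $\cQ(\Omega_0)$ is $n^{-\tau}\psi_\omega(n)$ for some $\tau>0$. Taking $\lambda=(\tau/4)\log n$ shows that a classifier attaining this rate has risk at least of order $\psi_\omega(n/\log n)$ over $\cQ(\Os)$. This matches Theorem~\ref{t3}(i). In (ii), the two separate rates are $n^{-b/(2b+1)}$ and $N^{-1/4}$. For $b=1/16$ and $n=N^5$, both are at most $N^{-1/4}$, yet every classifier has risk at least of order $N^{-1/8}$ on one of the two classes.

This polynomial obstruction disappears in the MCAR case. Our last procedure fits the components to successive residuals, using intersections of confidence intervals as in \citet{gn}. Define constants $b_\omega$ recursively by $b_\omega:=1+\sum_{\omega'\prec\omega}b_{\omega'}$.

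\begin{algorithm}[The classifier $\tilde C$]
Set $\lambda:=\log_+^2n$. For each $o$, split $\{i:o_i=o\}$ into $2^d$ groups, labelled by the patterns, whose sizes differ by at most one. Let $I_\omega$ consist of the $i\in N_\omega$ whose group has label $\omega$. For each $\omega$, in order of increasing $d_\omega$, define $\tilde f_\omega(x)$ as follows.
\begin{enumerate}
\item For $i\in I_\omega$, let $W_i:=Y_i-\frac12-\sum_{\omega'\prec\omega}\tilde f_{\omega'}(X_i)$.
\item For $r\in\cT$ with $r\ge1/(2n)$, let $k_r$ be the number of $i\in I_\omega$ with $X_i\in B_r^\omega(x)$, and let $\bar W_r$ be the mean of their residuals. Put $w_r:=b_\omega\sqrt{\lambda/k_r}$ and $J_r:=[\bar W_r-2w_r,\bar W_r+2w_r]$, with $J_r:=\mathbb R$ if $k_r=0$.
\item Let $\hat r$ be the largest of these radii for which $\bigcap_{r\le\hat r}J_r\ne\emptyset$. Let $\tilde f_\omega(x)$ be the point of this intersection nearest to zero.
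\end{enumerate}
Output $\tilde C(x):=\I\{\sum_\omega\tilde f_\omega(x)\ge0\}$.
\end{algorithm}

\begin{theorem}\label{t5}
For all values of the parameters,
\[
\mathcal R(\tilde C,\cQ_{\rm MCAR})\lesssim\log_+^d(n)\max_{\omega\in\Os}\psi^\circ_\omega\bigl(n_\omega/\log_+^2n\bigr).
\]
\end{theorem}

We do not claim that the logarithmic factors in Theorem~\ref{t5} are necessary.

\section{Proofs}

\subsection{Constructions for the lower bounds}\label{s:con}

Fix $\omega\in\Os$. It suffices to prove each lower bound with the maximum replaced by the term for $\omega$. In Sections~\ref{s:con}--\ref{s:lb2} we write $k=d_\omega$, and we drop the subscript $\omega$ from $\beta,\gamma,q,D$ and $\psi$. Relabel the coordinates so that $\omega=[k]$ and $\gamma_1=\gamma$.

\paragraph{Reflection.} We use the reflection device of \citet{sbc} in the following form. Let $(Z,O)$ be a random pair with $Z\in[0,\infty)^d$ and $\PP(O=o)>0$ for all $o\in\cO$. Write $\nu$ for the law of $Z$. The law of $Z$ given $O=o$ will be the same measure $\tilde\nu$ for all $o\in\cO\setminus\{\mathbf 0\}$. Let $S$ be uniform on $\{-1,1\}^d$ and independent of $(Z,O)$, and put $X_j:=S_j(1+Z_j)$ and $\chi_{\omega'}:=\prod_{j\in\omega'}S_j$. Given functions $g_{\omega'}$ of $z^{\omega'}$, set
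\begin{equation}\label{model}
\PP(Y=1\mid X,O):=\tfrac12+\sum_{\omega'\in\bOs}\chi_{\omega'}g_{\omega'}(Z).
\end{equation}
In every construction, this probability lies in $[\frac1{20},\frac{19}{20}]$ and $|g_{\omega'}|\le\frac12$.

Conditioning \eqref{model} on $(X^{\omega''},O)$ leaves the terms with $\omega'\preceq\omega''$ unchanged. It removes the others, since each contains an independent sign. Hence (Miss) holds, $f_{\omega'}=\chi_{\omega'}g_{\omega'}$ for $\omega'\in\bOs$, and all other components vanish. Next,
\[
\rho_{\omega'}(X)\ge2^{-d}\tilde\rho_{\omega'}(Z),\qquad\text{where}\quad
\tilde\rho_{\omega'}(z):=\inf_{0<r<1}r^{-d_{\omega'}}\tilde\nu\bigl(B^{\omega'}_r(z)\bigr).
\]
Since $|f_{\omega'}|\le\frac12$ and points with different signs are at least distance $2$ apart, (S) holds once
\begin{equation}\label{hol}
|g_{\omega'}(z)-g_{\omega'}(y)|\le\|z^{\omega'}-y^{\omega'}\|^{\beta_{\omega'}}\quad\text{for all }z,y\in\supp\nu\text{ with }\|z^{\omega'}-y^{\omega'}\|<1.
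\end{equation}

\paragraph{Anchors.} Let $F:=2^d+4$. Choose distinct points $a_{\omega'}\in\{4\cdot\mathbf 1,\dots,(F-1)\cdot\mathbf 1\}$ for $\omega'\in\Os$, which we call anchors. When defining a measure below, we specify at most half of its mass and spread the rest uniformly over the anchors. For $\omega'\in\Os$, the function $g_{\omega'}$ always includes the summand $\frac25\I\{z^{\omega'}=a_{\omega'}^{\omega'}\}$, and its other summands are nonnegative at $a_{\omega'}$. Thus $\int g_{\omega'}^2\,d\tilde\nu\ge2/(25|\Os|)\ge c_{\rm E}$, and (E) holds. Apart from the summands that we specify, all the $g_{\omega'}$ are zero.

Each coordinate of $Z$ will lie in one of the sets $[0,1]$, $[2,3]$, $\{4\},\dots,\{F-1\}$, $[F,\infty)$. These are at least distance $1$ apart, so the anchor summands play no part in \eqref{hol}.

\paragraph{Testing.} Suppose that two distributions of the form \eqref{model} differ only in that $g_\omega$ is replaced by $g'_\omega$. Then only the cases in $N_\omega$ change their law. The Kullback--Leibler divergence between Bernoulli laws with means $u,v\in[\frac1{20},\frac{19}{20}]$ is at most $25(u-v)^2$. So the divergence between the two laws of the training data is at most
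\begin{equation}\label{KL}
25\,n_\omega\int(g_\omega-g_\omega')^2\,d\tilde\nu .
\end{equation}
We use the following form of Assouad's lemma.

\begin{lemma}\label{assouad}
Consider distributions of the form \eqref{model}, indexed by $\sigma\in\{-1,1\}^J$, in which only $g_\omega$ depends on $\sigma$. Suppose that $\eta(X)-\frac12=\sigma_j\delta_j\chi_\omega$ when $Z=z_j$, where $z_1,\dots,z_J$ are distinct and $\delta_j>0$. Suppose also that \eqref{KL} is at most $H$ whenever one entry of $\sigma$ is changed. Then every classifier has risk at least $\frac12e^{-H}\sum_j\delta_j\nu(\{z_j\})$ under one of these distributions.
\end{lemma}

\begin{proof}
Fix $j$ and a test point with $Z=z_j$. Changing $\sigma_j$ reverses the Bayes label there, and an error costs $2\delta_j$. By the Bretagnolle--Huber inequality \citep[Theorem~2.2]{tsy}, the two error probabilities sum to at least $e^{-H}/2$. Average over $\sigma$ and over the test point.
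\end{proof}

\paragraph{Scales.} Let $m\ge1$; we take $m=n_\omega\vee1$ unless stated otherwise. For $\epsilon\in(0,1]$, put $h_\epsilon:=\epsilon^{1/\beta}$ and $\xi_\epsilon:=1/(m\epsilon^q)$, so that
\begin{equation}\label{bal}
m\,\xi_\epsilon h_\epsilon^k\epsilon^2=1 .
\end{equation}
If $\gamma>0$, let $\epsilon_*:=m^{-\gamma/(\gamma q+\alpha)}$, which satisfies $\xi_{\epsilon_*}^\gamma=\epsilon_*^\alpha$. Define
\[
\cS:=\begin{cases}\{\epsilon_*\}&\text{if }\gamma q>1,\\ \{2^\ell\epsilon_*:\ell=0,1,\dots\}\cap(0,1]&\text{if }\gamma q=1,\\ \{1\}&\text{if }\gamma q<1.\end{cases}
\]
Every $\epsilon\in\cS$ has $\xi_\epsilon\le1$ and $\xi_\epsilon^\gamma\le\epsilon^\alpha$. In the critical case, doubling $\epsilon$ halves $\xi_\epsilon^\gamma$ and at least halves $\xi_\epsilon$; moreover $\epsilon\xi_\epsilon^\gamma=m^{-\gamma}$ and $|\cS|\asymp\log_+m$. Therefore, in all three cases and for all $u>0$,
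\begin{equation}\label{sc}
\sum_{\epsilon\in\cS}\xi_\epsilon\le2,\qquad
\sum_{\epsilon\in\cS:\,\xi_\epsilon\le u}\xi_\epsilon^\gamma\le2u^\gamma,\qquad
\sum_{\epsilon\in\cS:\,\epsilon\le u}\xi_\epsilon^\gamma\le2u^\alpha,\qquad
\sum_{\epsilon\in\cS}\epsilon\,\xi_\epsilon^\gamma\asymp\psi(m).
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{t1}}\label{s:lb1}

Choose distinct points $z_\epsilon\in\{(F+3\ell)e_1:\ell=0,1,\dots\}$ for $\epsilon\in\cS$. Call the points $z_\epsilon+h_\epsilon e_j$, $j\in\omega$, the \emph{partners} of $z_\epsilon$. Apart from the mass on the anchors, let
\[
\nu_0:=\frac14\sum_{\epsilon\in\cS}\xi_\epsilon^\gamma\delta_{z_\epsilon},\qquad
\tilde\nu:=\frac14\delta_{\mathbf 0}+2^{-d-3}\sum_{\epsilon\in\cS}\xi_\epsilon\Bigl(h_\epsilon^k\delta_{z_\epsilon}+\sum_{j\in\omega}\delta_{z_\epsilon+h_\epsilon e_j}\Bigr).
\]
By \eqref{sc}, each displayed measure has mass at most $1/2$. Put $\xi_{\min}:=\min_{\epsilon\in\cS}\xi_\epsilon$ and $p:=\frac14\xi_{\min}^{\|\boldsymbol\gamma\|_\infty}$. With probability $1-p$, take $O=\mathbf 0$ and $Z\sim\nu_0$. With probability $p$, take $O$ uniform on $\cO$ and, independently, $Z\sim\tilde\nu$. Thus $\nu=(1-p)\nu_0+p\tilde\nu$. Definition~\ref{def} permits mass on the pattern $\mathbf 0$ whether or not it belongs to $\cO$. (Theorem~\ref{t2} shows that such strong selection is needed only when $\alpha\beta>D$.)

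Add to $g_\omega$ the function equal to $\sigma_\epsilon\epsilon/4$ at $z_\epsilon$, to $\epsilon/4$ at its partners, to $1/4$ at the origin, and to zero at the anchors. These points have distinct projections onto $\omega$, so this is a function of $z^\omega$. Condition \eqref{hol} holds because $\epsilon/2\le h_\epsilon^\beta$. If $\beta=1$, then on $z_\epsilon$ and its partners this function is affine with slopes at most $1/2$. Smooth cut-offs at unit scale then justify the remark on higher smoothness after Theorem~\ref{t1}.

For (M), the case $t>1/4$ is trivial. For $t\le1/4$, use \eqref{sc} and $p\le\frac14(\min\cS)^\alpha$ to obtain
\[
\mu\bigl(|\eta-\tfrac12|<t\bigr)\le\frac14\sum_{\epsilon<4t}\xi_\epsilon^\gamma+p\,\I\{\min\cS<4t\}\le(4t)^\alpha .
\]

For (L), fix $\omega'\ne\mathbf 0$. At the anchors and the origin, $\tilde\rho_{\omega'}\ge2^{-d-3}$. At the partners of $z_\epsilon$, we have $\tilde\rho_{\omega'}\ge2^{-d-3}\xi_\epsilon$, and we claim the same at $z_\epsilon$. If $\omega\not\preceq\omega'$, then one of its partners has the same projection onto $\omega'$. If $\omega\preceq\omega'$, we use the mass of $z_\epsilon$ for $r\le h_\epsilon$, and the mass of a partner for $r>h_\epsilon$. This proves the claim. Moreover, if $1\notin\omega'$, then $z_\epsilon$ has the same projection as the origin, so $\tilde\rho_{\omega'}(z_\epsilon)\ge1/4$. Hence, for $u\le1$,
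\[
\mu\bigl(\rho_{\omega'}<2^{-2d-3}u\bigr)\le\frac14\I\{1\in\omega'\}\sum_{\xi_\epsilon<u}\xi_\epsilon^\gamma+p\,\I\{\xi_{\min}<u\}\le u^{\gamma_{\omega'}},
\]
because $\gamma_{\omega'}\le\gamma$ when $1\in\omega'$. The final bound is trivial for $u>1$, so (L) holds.

All these distributions therefore belong to $\cQ$. By \eqref{bal}, changing one sign makes \eqref{KL} at most $1$. Since $\nu(\{z_\epsilon\})\ge\frac3{16}\xi_\epsilon^\gamma$, Lemma~\ref{assouad} and \eqref{sc} give $\mathcal M(\cQ)\gtrsim\psi(n_\omega)$. \qed

\subsection{Proof of the lower bounds in Theorem~\ref{t2}}\label{s:lb2}

Now $O$ is independent of $Z$, so $\tilde\nu=\nu$ and the data are MCAR. The implicit constants in this subsection depend only on $(d,\alpha,\boldsymbol\beta,\boldsymbol\gamma)$. It therefore suffices to verify (L) and (M) up to such constants.

\subsubsection{The common background}

For $v\preceq\omega_\star$, let $A_v:=2v+[0,1]^d$. We call $A_v$ a \emph{padding cube} if $v\wedge\omega\ne\mathbf 0$; similar cubes appear in the construction of \citet{sbc}. The measure $\nu$ spreads mass $1/4$ uniformly over the padding cubes. It also includes $2^{-d-4}\nu_{\rm c}$, where the \emph{core} $\nu_{\rm c}$ is a discrete measure of mass at most $3\cdot2^d$, specified below. The remaining mass is on the anchors.

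We have $\tilde\rho_{\omega'}\gtrsim1$ at the anchors, and at every point whose projection onto $\omega'$ lies in the projection of a padding cube. In particular,
\begin{equation}\label{pad}
\tilde\rho_{\omega'}\gtrsim1\ \text{ on every }A_v\quad\text{whenever }\omega\not\preceq\omega'.
\end{equation}
Indeed, for $j\in\omega\setminus\omega'$, the padding cube $A_{v\vee e_j}$ has the same projection as $A_v$.

For each $j\in\omega_\star$, add $4^{-j}\I\{z_j\in[2,3]\}$ to $g_{e_j}$. These summands play no part in \eqref{hol}. On $A_v$ with $v\ne\mathbf 0$, their contribution to \eqref{model} has absolute value between $\frac23 4^{-d}$ and $\frac13$, whatever the signs. Put $\kappa:=4^{-d-2}$. The further summands added below have total absolute value at most $3\kappa$. Hence $|\eta-\frac12|\ge\kappa$ on these cubes and at the anchors, and (M) need only be checked on the rest of the core.

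The cores are built from grids and chains. For $0<h\le R\le1$, let $\Gamma_{h,R}$ be the uniform distribution on $\{0,h,\dots,(M-1)h\}^k\times\{0\}^{d-k}$, where $M=\lfloor R/h\rfloor$. Its atoms have mass at most $(2h/R)^k$. In each coordinate, at least $M\wedge\lceil u/h\rceil$ grid values lie at distance less than $u$ from a given one. So, for every atom $z$,
\begin{equation}\label{grid}
\Gamma_{h,R}\bigl(B_r^{\omega'}(z)\bigr)\ge\bigl\{r/(\sqrt dR)\bigr\}^{d_{\omega\wedge\omega'}}\qquad\text{for }r\le R.
\end{equation}
For $a\ge1$, let $\Lambda_{a,R}:=\sum_{t\in\cT,\,t\ge2R}t^a\delta_{t\mathbf 1}$, which has mass at most $2$. Let $r<1$. Suppose that $z$ is an atom of $\Lambda_{a,R}$, or that $z\in[0,R]^d$ and $r\ge8\sqrt dR$. Then
\begin{equation}\label{chain}
\Lambda_{a,R}\bigl(B_r^{\omega'}(z)\bigr)\ge\bigl\{r/(4\sqrt d)\bigr\}^a .
\end{equation}
To see this, take $t'\in\cT$ with $r/(4\sqrt d)<t'\le r/(2\sqrt d)$. If $z=t\mathbf 1$ is an atom with $t\ge t'$, its own mass suffices. Otherwise $z\in[0,t']^d$ and $t'\ge2R$, so the ball contains the atom $t'\mathbf 1$.

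\subsubsection{The case $\gamma\le1$}

For each $\epsilon\in\cS$, take $\lceil\xi_\epsilon^{\gamma-1}\rceil$ translates of $\Gamma_{h_\epsilon,1}$, and share the mass $\xi_\epsilon^\gamma$ equally among them. Each translate then has mass between $\xi_\epsilon/2$ and $\xi_\epsilon$. The translation vectors, over all scales, are distinct elements of $\{(F+2\ell)e_1:\ell=0,1,\dots\}$. Let $\nu_{\rm c}$ be the sum of these measures. Add to $g_\omega$ the value $\kappa\sigma_z\epsilon$ at each atom $z$ of scale $\epsilon$.

Condition \eqref{hol} follows from the grid spacing, and (M) follows from \eqref{sc}. If $1\notin\omega'$, the core projects into the projection of the padding cube $A_{e_1}$, so $\tilde\rho_{\omega'}\gtrsim1$ on it. If $1\in\omega'$, then $\gamma_{\omega'}\le\gamma$, and \eqref{grid} gives $\tilde\rho_{\omega'}\gtrsim\xi_\epsilon$ at the atoms of scale $\epsilon$. So (L) follows from \eqref{sc}. These atoms have mass $\lesssim\xi_\epsilon h_\epsilon^k$, so by \eqref{bal} we may apply Lemma~\ref{assouad} with $H\lesssim1$. The resulting bound is of order $\sum_{\epsilon\in\cS}\epsilon\xi_\epsilon^\gamma\asymp\psi(n_\omega)$.

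\subsubsection{The case $\gamma>1$ and $\alpha\beta\le D$}

Note that $D-k=D/\gamma$. Put $\epsilon=\epsilon_*$, $h=h_\epsilon$ and $R=\epsilon^{\alpha/D}\in[h,1]$, and let
\[
\nu_{\rm c}:=R^D\,\Gamma_{h,R}+\Lambda_{D,R}.
\]
Add to $g_\omega$ the value $\kappa\sigma_z\epsilon$ at each grid atom $z$, and $\kappa t^\beta$ at each chain atom $t\mathbf 1$. A chain atom is at distance at least $t/2$ from the grid in the first coordinate, and $\epsilon\le t^\beta$. Together with the grid spacing and $|t^\beta-u^\beta|\le|t-u|^\beta$, this gives \eqref{hol}. For $u\le1$, the core mass on which $|\eta-\frac12|<\kappa u$ is at most $\epsilon^\alpha\I\{\epsilon<u\}+2u^{D/\beta}\le3u^\alpha$. This gives (M).

By \eqref{pad}, it suffices to check (L) for $\omega'\succeq\omega$. At a chain atom $t\mathbf 1$, \eqref{chain} shows that the ball of radius $r$ has mass $\gtrsim t^D\vee r^D\ge t^{D/\gamma}r^k$. At a grid atom, the mass is $\gtrsim R^{D/\gamma}r^k$. This follows from \eqref{grid} and monotonicity when $r<8\sqrt dR$, and from \eqref{chain} for larger $r$. Consequently
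\[
\nu_{\rm c}(\tilde\rho_{\omega'}<\xi)\le R^D\I\{R^D\le C\xi^\gamma\}+\sum_{t\in\cT:\,t^D\le C\xi^\gamma}t^D\lesssim\xi^\gamma .
\]
Since $\gamma_{\omega'}\le\gamma$, this gives (L). Each grid atom has mass $\lesssim R^{D/\gamma}h^k=\xi_\epsilon h^k$. Thus \eqref{bal} and Lemma~\ref{assouad} give a lower bound of order $\epsilon R^D=\epsilon^{1+\alpha}=\psi(n_\omega)$.

\subsubsection{The case $\alpha\beta>D$, when \eqref{H} fails}

Here the mass that (L) requires near the difficult point is placed where other active variables keep $\eta$ away from $1/2$. Write $\beta_\star=\beta_{\omega_\star}\le\beta$ and $D_\star=D_{\omega_\star}\ge D$, and choose $j_\star\in\omega_\star$ with $\beta_{j_\star}=\beta_\star$. Put
\[
\epsilon:=m^{-\beta/(2\beta+D)},\qquad h:=\epsilon^{1/\beta},\qquad R:=\epsilon^{1/\beta_\star}\le h .
\]
The core is the sum of the following measures:
\begin{itemize}
\item $\epsilon^\alpha\delta_{\mathbf 0}$;
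\item the chain $\Lambda_{D_\star,R}$, which is included only if $\alpha\beta_\star\le D_\star<\infty$;
\item the translate of $R^D\delta_{\mathbf 0}+\Lambda_{D,R}$ by $2v$, for each $v\preceq\omega_\star$ with $v\ne\mathbf 0$ and $v\wedge\omega=\mathbf 0$.
\end{itemize}
For a single sign $\sigma$, add $\kappa\sigma(\epsilon-\|z^\omega\|^\beta)_+$ to $g_\omega$, and add $2\kappa(z_{j_\star}\wedge1)^{\beta_\star}$ to $g_{e_{j_\star}}$. These summands have H\"older constants $\kappa$ and $2\kappa$ for the required exponents, so \eqref{hol} holds.

For (M), only the atoms in $A_{\mathbf 0}$ matter. At the origin, which has core mass $\epsilon^\alpha$, we have $\eta-\frac12=\kappa\sigma\epsilon\chi_\omega$. At an atom $t\mathbf 1$ of $\Lambda_{D_\star,R}$, we have $|\eta-\frac12|\ge\kappa(2t^{\beta_\star}-\epsilon)\ge\kappa t^{\beta_\star}$. This chain is present only when $D_\star/\beta_\star\ge\alpha$, so (M) follows as in the previous case.

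For (L), by \eqref{pad} we may assume that $\omega\preceq\omega'\preceq o$ for some $o\in\cO$. We claim that, if $\gamma_{\omega'}>1$, then every core atom $z$ satisfies
\begin{equation}\label{growth}
\nu\bigl(B_r^{\omega'}(z)\bigr)\gtrsim r^{D_{\omega'}}\qquad\text{for }r<1.
\end{equation}
There are three situations.
\begin{itemize}
\item If $z\notin A_{\mathbf 0}$, the mass is $\gtrsim r^D\ge r^{D_{\omega'}}$. This follows from \eqref{chain}, except when $z=2v$ and $r<8\sqrt dR$, in which case the mass $R^D$ of $z$ suffices.
\item If $z\in A_{\mathbf 0}$ and there is some $j\in\omega_\star\setminus\omega'$, then $z+2e_j$ is a core atom of the first kind with the same projection.
\item If $z\in A_{\mathbf 0}$ and $\omega_\star\preceq\omega'$, then $D_\star\le D_{\omega'}<\infty$. Since \eqref{H} fails, $\alpha\beta_\star\le D_\star$. So $\Lambda_{D_\star,R}$ is present and $\epsilon^\alpha\ge R^{D_\star}$, and the first argument applies with $D_\star$ in place of $D$.
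\end{itemize}
This proves \eqref{growth}. It follows that a core atom of mass $w$ has $\tilde\rho_{\omega'}^{\gamma_{\omega'}}\gtrsim w$. For $\gamma_{\omega'}>1$, this uses $w\vee r^{D_{\omega'}}\ge w^{1/\gamma_{\omega'}}r^{d_{\omega'}}$. For $\gamma_{\omega'}\le1$, it uses only $\tilde\rho_{\omega'}\gtrsim w$. The core masses form a bounded number of geometric sequences with ratios at most $1/2$. Hence $\nu_{\rm c}(\tilde\rho_{\omega'}<\xi)\lesssim\xi^{\gamma_{\omega'}}$, which gives (L).

Finally, $\nu(\|z^\omega\|<h)\lesssim\epsilon^\alpha+h^D\le2h^D$, because $\alpha\beta>D$. So \eqref{KL} is $\lesssim mh^D\epsilon^2=1$. Lemma~\ref{assouad}, applied at the origin, gives a lower bound of order $\epsilon^{1+\alpha}=\psi_\omega^\circ(n_\omega)$. This completes the lower bound in part (i).

\subsubsection{The exponential case}

Choose $\omega\in\Os$ with $n_\omega=n_{\min}$. Let $\nu_{\rm c}=\delta_{\mathbf 0}$, and add $\kappa\sigma\I\{z^\omega=\mathbf 0\}$ to $g_\omega$. Then \eqref{hol} holds, all lower densities are $\gtrsim1$, and $|\eta-\frac12|\ge\kappa$. Since \eqref{KL} is at most $n_\omega$, Lemma~\ref{assouad} gives the lower bound in part (ii). \qed

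\subsection{Proof of the upper bounds in Theorems~\ref{t1} and~\ref{t2}}\label{s:ub}

We may assume that $n_\omega\ge1$ for all $\omega\in\Os$, since the excess risk is at most $1$. We begin with the bound on the mass of balls mentioned after Theorem~\ref{t2}. The iteration in its proof is familiar from the theory of Sobolev embeddings; see \citet{hkt}.

\begin{lemma}\label{balls}
Let $Q\in\cQ_K$, $\gamma_\omega>1$ and $\omega\preceq o\in\cO$. For all $x\in\supp\mu$ and $r\in(0,1)$, both $\mu(B_r^\omega(x))$ and $\mu^o(B_r^\omega(x))$ are at least $cr^{D_\omega}$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_\omega$ and $V(r)=\mu(B_r^\omega(x))>0$. For $\delta\in(0,1)$, every $z\in B_r^\omega(x)$ satisfies $\rho_\omega(z)\le\delta^{-d_\omega}\mu^o(B^\omega_{r+\delta}(x))$. Letting $\xi$ decrease to this value in (L) gives
\begin{equation}\label{iter}
KV(r+\delta)\ge\mu^o\bigl(B_{r+\delta}^\omega(x)\bigr)\ge\delta^{d_\omega}\{V(r)/C_{\rm L}\}^{1/\gamma}.
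\end{equation}
Apply this to consecutive radii $r_j=r(1+2^{-j})/2$, for which $r_j-r_{j+1}=2^{-j-2}r$. After $J$ steps,
\[
V(r)\ge V(r/2)^{\gamma^{-J}}\prod_{j=0}^{J-1}\bigl\{c\,(2^{-j-2}r)^{d_\omega}\bigr\}^{\gamma^{-j}}.
\]
As $J\to\infty$, the first factor tends to $1$. Since $\sum_jj\gamma^{-j}<\infty$ and $d_\omega\sum_j\gamma^{-j}=D_\omega$, we get $V(r)\gtrsim r^{D_\omega}$. Now \eqref{iter}, with both $r$ and $\delta$ replaced by $r/2$, gives $\mu^o(B_r^\omega(x))\gtrsim r^{d_\omega+D_\omega/\gamma}=r^{D_\omega}$.
\end{proof}

Next we record the peeling argument of \citet{at} in a convenient form. For a nonnegative data-dependent function $U$ and an independent test point $X\sim\mu$, put
\[
\Phi(U):=\sum_{t\in\cT}t\,\min\bigl\{t^\alpha,\PP(U(X)\ge t)\bigr\}.
\]
This functional is monotone and satisfies $\Phi(2U)\le2^{1+\alpha}\Phi(U)$. Hence $\Phi(U+U')\lesssim\Phi(U)+\Phi(U')$. Also $\Phi(U)\le2$ and $\Phi(U)\le2\,\EE U(X)$.

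\begin{lemma}\label{peel}
\begin{enumerate}
\item[(i)] The classifier $\I\{\hat\eta\ge\frac12\}$ has expected excess risk $\lesssim\Phi(1\wedge|\hat\eta-\eta|)$.
\item[(ii)] If $m,H\ge1$ and $\PP(U(X)\ge t)\le H(mt^{q_\omega})^{-\gamma_\omega}$ for all $t\in\cT$, then $\Phi(U)\lesssim H\psi_\omega(m)$.
\item[(iii)] If $\EE U(X)^{2+\alpha}\lesssim s^{2+\alpha}$ for a number $s>0$, then $\Phi(U)\lesssim s^{1+\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t\in\cT$, the set $\{t/2\le|\eta-\frac12|<t\}$ has mass at most $C_{\rm M}t^\alpha$. An error on it costs at most $2t$, and requires $|\hat\eta-\eta|\ge t/2$. Sum over $t$.

(ii) Drop the subscript $\omega$. The case $\gamma=0$ is trivial. Otherwise, split the sum at $\epsilon_*=m^{-\gamma/(\gamma q+\alpha)}$. Since $\epsilon_*^{1+\alpha}=m^{-\gamma}\epsilon_*^{1-\gamma q}$,
\[
\Phi(U)\le2m^{-\gamma}\epsilon_*^{1-\gamma q}+Hm^{-\gamma}\sum_{t\in\cT,\,t>\epsilon_*}t^{1-\gamma q}\lesssim H\psi(m)
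\]
in each of the three cases.

(iii) By Markov's inequality, $\Phi(U)\lesssim\sum_{t\le s}t^{1+\alpha}+s^{2+\alpha}\sum_{t>s}t^{-1-\alpha}\lesssim s^{1+\alpha}$.
\end{proof}

Fix $\omega\in\Os$ and $\lambda\ge1$ with $m:=n_\omega/\lambda\ge1$. We use two choices of a local error scale:
\begin{equation}\label{scale}
\text{(a)}\quad s_\omega(x):=1\wedge\{m\rho_\omega(x)\}^{-1/q_\omega},\qquad\qquad
\text{(b)}\quad s_\omega(x):=m^{-\beta_\omega/(2\beta_\omega+D_\omega)}.
\end{equation}
We take (b) when working in $\cQ_K$ with $\alpha\beta_\omega>D_\omega$, and (a) otherwise. With either choice, if $x\in\supp\mu$ and $s_\omega(x)<1$, then
\begin{equation}\label{mass}
\mu^o\bigl(B_r^\omega(x)\bigr)\gtrsim\frac1{m\,s_\omega(x)^2}\qquad\text{for }r\ge\tfrac12s_\omega(x)^{1/\beta_\omega}\text{ and }\omega\preceq o\in\cO .
\end{equation}
This follows from the definition of $\rho_\omega$ for (a), and from Lemma~\ref{balls} for (b). For (a), condition (L) also gives
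\begin{equation}\label{weak}
\mu(s_\omega>t)\le C_{\rm L}(mt^{q_\omega})^{-\gamma_\omega}\qquad\text{for }t>0 .
\end{equation}

\begin{proposition}\label{prop}
For $\omega\in\Os$ and $\lambda\ge1$, let
\[
U_{\omega,\lambda}:=\sum_{\omega'\preceq\omega}\bigl\{|\hat\eta_{\omega',\lambda}-\eta_{\omega'}|+(1\wedge\hat s_{\omega',\lambda})\bigr\}.
\]
Then $\Phi(U_{\omega,\lambda})\lesssim\psi_\omega(n_\omega/\lambda)$ on $\cQ$, and $\Phi(U_{\omega,\lambda})\lesssim\psi^\circ_\omega(n_\omega/\lambda)$ on $\cQ_K$.
\end{proposition}

\begin{proof}
Let $L\ge2^dC_{\rm S}$, and let $\omega'$ be any pattern with $n_{\omega'}\ge1$. On $\supp\mu$, we have $|\eta_{\omega'}(x)-\eta_{\omega'}(z)|\le L\|x^{\omega'}-z^{\omega'}\|^{\beta_{\omega'}}$. This follows from \eqref{anova} and (S) for distances at most $1$, and is trivial for larger distances. Condition on $(X_i^{\omega'})_{i\in N_{\omega'}}$. This determines the selected neighbours, and by (Miss) their labels are independent with means $\eta_{\omega'}(X_i)$. So Hoeffding's inequality gives, for $u\ge1$,
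\begin{equation}\label{hoef}
\PP\Bigl(|\hat\eta_{\omega',\lambda}(x)-\eta_{\omega'}(x)|>uL\,\hat s_{\omega',\lambda}(x)\Bigm|(X_i^{\omega'})_{i\in N_{\omega'}}\Bigr)\le2e^{-2\lambda u^2}.
\end{equation}
This holds for fixed $x\in\supp\mu$, and also for $x=X_i$ with $i\in N_{\omega'}$.

Suppose that $r\le1$ and that $B_r^\omega(x)$ contains $k\ge1$ available cases for $\omega$. These cases are also available for every $\omega'\preceq\omega$, so
\begin{equation}\label{count}
\hat s_{\omega',\lambda}(x)\le r^{\beta_\omega}+\sqrt{\lambda/k}\qquad\text{for all }\omega'\preceq\omega .
\end{equation}

We may assume that $m=n_\omega/\lambda\ge1$. Fix $x\in\supp\mu$ with $s:=s_\omega(x)<1$, and take $r=s^{1/\beta_\omega}$. By \eqref{mass}, the number $k$ is a sum of independent indicators with mean $\gtrsim\lambda/s^2$. By Chernoff's bound, it exceeds half its mean with probability at least $1-e^{-c/s^2}$. On that event, \eqref{count} gives $\hat s_{\omega',\lambda}(x)\lesssim s$. Since $U_{\omega,\lambda}$ is bounded, \eqref{hoef} yields, for each fixed $p\ge1$,
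\[
\EE U_{\omega,\lambda}(x)^p\lesssim s^p+e^{-c/s^2}\lesssim s_\omega(x)^p .
\]
The final bound is trivial if $s_\omega(x)=1$.

For choice (b), the result now follows from Lemma~\ref{peel}(iii). For choice (a), take $p=1+\gamma_\omega q_\omega$. By Markov's inequality and \eqref{weak},
\[
\PP\bigl(U_{\omega,\lambda}(X)\ge t\bigr)\lesssim\int1\wedge(s_\omega/t)^p\,d\mu=\int_0^1\mu\bigl(s_\omega>tv^{1/p}\bigr)\,dv\lesssim(mt^{q_\omega})^{-\gamma_\omega},
\]
and Lemma~\ref{peel}(ii) applies.
\end{proof}

By \eqref{anova} and (E), the estimator of $\eta$ underlying $\hat C_\star$ has error $\lesssim\sum_{\omega\in\Os}U_{\omega,1}$. Lemma~\ref{peel}(i) and Proposition~\ref{prop} therefore prove the upper bounds in Theorems~\ref{t1} and~\ref{t2}(i).

Now suppose that \eqref{H} holds and $Q\in\cQ_K$. By (E), $\eta=\eta_{\omega_\star}$. Let $x\in\supp\mu$ and $|\eta(x)-\frac12|<t<1$. Then $|\eta-\frac12|<2t$ on $B_r^{\omega_\star}(x)\cap\supp\mu$, where $r=(t/L)^{1/\beta_{\omega_\star}}$. Lemma~\ref{balls} and (M) give $t^{D_{\omega_\star}/\beta_{\omega_\star}}\lesssim t^\alpha$. By \eqref{H}, this forces $t\ge t_0$ for a constant $t_0>0$. Hence $|\eta-\frac12|\ge t_0$ on $\supp\mu$.

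Fix $r\in(0,1)$ with $Lr^{\beta_{\omega_\star}}\le4^{-d-1}t_0$. For $\omega\in\bOs$, estimate $\eta_\omega(x)$ by the mean label of the available cases in $B_r^\omega(x)$, or by $1/2$ if there are none. Every nonzero $\omega\in\bOs$ has $\gamma_\omega>1$, so by Lemma~\ref{balls} the expected number of these cases is $\gtrsim n_{\min}$. By the Chernoff and Hoeffding inequalities, all the estimates have error at most $4^{-d}t_0/2$, with probability at least $1-Ce^{-cn_{\min}}$. The estimator of $\eta(x)$ obtained from \eqref{anova} has at most $4^d$ terms, so on this event it gives the Bayes label. This proves the upper bound in Theorem~\ref{t2}(ii). \qed

\subsection{Proof of Theorem~\ref{t3}}

Again we may assume that $n_\omega\ge1$ on $\Os$. Fix $x_0\in\supp\mu$. Let $G$ be the event that $|\hat\eta_{\omega,\lambda}(x)-\eta_\omega(x)|\le L\hat s_{\omega,\lambda}(x)$ for all $\omega$ with $n_\omega\ge1$ and all $x\in\{x_0\}\cup\{X_i:i\in N_\omega\}$. By \eqref{hoef}, $\PP(G^c)\lesssim ne^{-2\lambda}$. On $G$ we have $|\hat f_{\omega,\lambda}-f_\omega|\le\hat w_\omega$ at every point examined by the algorithm. In particular, $\hat\Omega\subseteq\bOs$ on $G$.

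(i) On $G$, every $\omega\in\bOs\setminus\hat\Omega$ satisfies $|f_\omega(x_0)|\le2\hat w_\omega(x_0)$. The estimator $\hat\eta=\frac12+\sum_{\omega\in\hat\Omega}\hat f_{\omega,1}$ therefore satisfies, at $x_0$,
\[
1\wedge|\hat\eta-\eta|\lesssim\I_{G^c}+\sum_{\omega\in\Os}(U_{\omega,1}+U_{\omega,\lambda}).
\]
Apply Lemma~\ref{peel}(i) and Proposition~\ref{prop}, noting that $\psi_\omega(n_\omega)\lesssim\psi_\omega(n_\omega/\lambda)$.

(ii) The bound is trivial if $\gamma_\omega=0$ for some $\omega\in\Os$, so suppose otherwise. Fix $\omega\in\Os$ and put $a=\sqrt{c_{\rm E}/2}$. Since $|f_\omega|\le2^d$, condition (E) gives $\mu^{o_i}(|f_\omega|>a)\ge4^{-d}a^2$ for $i\in N_\omega$. By the definition of $\cQ^+$, there is a constant $\xi>0$ with $\mu^{o_i}(\rho_\omega<\xi)\le4^{-d}a^2/2$. Call $i\in N_\omega$ \emph{useful} if $|f_\omega(X_i)|>a$ and $\rho_\omega(X_i)\ge\xi$. A useful case exists with probability at least $1-e^{-cn_\omega}$.

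Put $u=a/(2^{d+2}L)$ and $r=u^{1/\beta_\omega}$. Given a useful $X_i$, the expected number of other available cases for $\omega$ in $B_r^\omega(X_i)$ is at least $(n_\omega-1)\xi r^d$. For large $C_0$, this exceeds $2\lambda/u^2$. By Chernoff's bound and \eqref{count}, with probability at least $1-n_\omega e^{-cn_\omega}$ every useful case satisfies
\[
2\hat w_\omega(X_i)\le2^{d+2}Lu=a<|f_\omega(X_i)|.
\]
On $G$, such a case puts $\omega$ in $\hat\Omega$. If this happens for every $\omega\in\Os$, then $\hat\Omega=\bOs$ and $\hat C_\lambda(x_0)=\hat C_\star(x_0)$. Since $n_\omega e^{-cn_\omega}\lesssim\psi_\omega(n_\omega)$, the result follows from the bound for $\hat C_\star$. \qed

\subsection{Proof of Theorem~\ref{t4}}

(i) We use an asymmetric two-point argument, as in \citet{lepski} and \citet{bl}. Take the law of $(Z,O)$ from Section~\ref{s:lb1}, with $m=1\vee(n_\omega/\lambda)$ and with the anchors indexed by $\Omega_0$. Here $\cS$ is a singleton $\{\epsilon\}$, and $\epsilon\xi_\epsilon^\gamma=\psi_\omega(m)$. Let $Q_0$ have the anchor summands and the constant term $g_{\mathbf 0}=\epsilon/20$. Obtain $Q_1$ by adding $(\epsilon/10)\I\{z^\omega=z_\epsilon^\omega\}$ to $g_\omega$.

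Conditions (L) and (S) hold as in Section~\ref{s:lb1}. The points other than the anchors have total mass at most $\epsilon^\alpha$, and $|\eta-\frac12|\ge\epsilon/20$ there. So (M) holds for $C_{\rm M}\ge20^\alpha$. Thus $Q_0\in\cQ(\Omega_0)$ and $Q_1\in\cQ(\Os)$.

The event $\{Z=z_\epsilon,\chi_\omega=-1\}$ has probability $\gtrsim\xi_\epsilon^\gamma$. On it, $\eta-\frac12$ equals $\epsilon/20$ under $Q_0$ and $-\epsilon/20$ under $Q_1$. Let $\pi_i$ be the probability under $Q_i$ that $\hat C$ assigns label $0$ to a test point drawn conditionally on this event. The two risks are $\gtrsim\pi_0\psi_\omega(m)$ and $\gtrsim(1-\pi_1)\psi_\omega(m)$ respectively. By \eqref{bal}, the bound \eqref{KL} is at most $\lambda$. The data processing inequality then gives $\pi_1\log(1/\pi_0)\le\lambda+\log2$. So either $\pi_0\ge e^{-2\lambda}/4$ or $\pi_1\le1/2$, as required.

(ii) We make a rough main effect imitate a smooth interaction. Put $T=4N^2$, $a=(2T)^{-b}/8$ and $p=1/(8n)$. Let $\upsilon$ be uniform on $\{i/(2T):i=0,\dots,2T\}$. Take
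\[
\PP(O=\mathbf 1)=p=1-\PP(O=e_1),\qquad Z\mid\{O=\mathbf 1\}\sim\upsilon,\qquad Z\mid\{O=e_1\}\sim(1-p)\delta_0+p\upsilon .
\]
Let $X_1=S(1+Z)$, where $S$ is an independent uniform sign. Divide the nonzero grid points into $T$ consecutive pairs. Let $\tau$ be any function on the grid with $\tau(0)=0$ that takes the two values $\pm1$ on each pair. Define distributions $Q_\tau$ and $Q_*$ as follows.
\begin{itemize}
\item Under $Q_\tau$, we have $X_2=\tau(Z)$ if $Z\ne0$, and $X_2$ is an independent uniform sign if $Z=0$. Also $\PP(Y=1\mid X,O)=\frac12+a+2aS\tau(Z)$.
\item Under $Q_*$, $X_2$ is always an independent uniform sign, and $\PP(Y=1\mid X,O)=\frac12+a+2aSX_2$.
\end{itemize}

Averaging over the independent signs shows that (Miss) holds. It also shows that the only nonconstant component is $f_{e_1}=2aS\tau(Z)$ under $Q_\tau$, and $f_{\mathbf 1}=2aSX_2$ under $Q_*$. Condition (S) holds since $4a\le(2T)^{-b}$, and (M) is vacuous. For (L), we have $\rho_{e_2}\ge1/2$ on the support. We have $\rho_{e_1}\gtrsim1$ when $Z=0$, and $\rho_{e_1}\gtrsim p$ on the event $\{Z\ne0\}$, which has probability at most $2p$. Finally, $\mu^{\mathbf 1}$ gives mass $\gtrsim r$ to a ball of radius $r<1$ about any support point. This is because each atom has mass $\gtrsim1/T$, and each pair supplies both values of $X_2$. So $\rho_{\mathbf 1}\gtrsim1$. Hence $Q_\tau\in\cQ^{(1)}$ and $Q_*\in\cQ^{(2)}$.

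Consider the event that every incomplete case has $Z_i=0$, and that the complete cases have nonzero $Z_i$ lying in distinct pairs. Its probability is at least $1-np-N/(2T)-N^2/(2T)\ge5/8$. Draw $\tau$ uniformly at random. Given any values of the $Z_i$ in this event, the signs $\tau(Z_i)$ of the complete cases are independent and uniform. So the training data have the same conditional law as under $Q_*$.

The two test points with $Z=0$ and $SX_2=-1$ have the same masses under all these distributions, totalling at least $3/8$. At both points, $\eta-\frac12$ equals $a$ under $Q_\tau$ and $-a$ under $Q_*$. The risk under $Q_*$ plus the average risk under $Q_\tau$ is therefore at least $2a\cdot\frac58\cdot\frac38\gtrsim N^{-2b}$. \qed

\subsection{Proof of Theorem~\ref{t5}}

We may assume that $n_\omega\ge2^{2d+1}\lambda$ for all $\omega\in\Os$, since the bound is otherwise trivial. Then $|I_{\omega'}|\ge2^{-d}n_{\omega'}-2^d\ge2^{-d-1}n_\omega$ whenever $\omega'\preceq\omega\in\Os$. Define $s_\omega$ by \eqref{scale}, working in $\cQ_1\supseteq\cQ_{\rm MCAR}$.

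We use the following fact twice: if several closed intervals have a common point and each meets $[-u,u]$, then their intersection meets $[-u,u]$. By induction, it gives $|W_i|\le b_{\omega'}$ for $i\in I_{\omega'}$, and $|\tilde f_{\omega'}|\le b_{\omega'}$. We also use the maximal operators
\[
\mathsf M_{\omega'}g(x):=\sup_{r\in\cT}\frac1{\mu(B_r^{\omega'}(x))}\int_{B_r^{\omega'}(x)}|g|\,d\mu .
\]
The centred maximal operator of any Radon measure on Euclidean space is of weak type $(1,1)$, with a constant depending only on the dimension \citep[Theorem~2.19]{mattila}. Apply this to the law of $X^{\omega'}$ and the function $\EE(|g(X)|\mid X^{\omega'})$, and interpolate with $L_\infty$. This gives
\begin{equation}\label{max}
\|\mathsf M_{\omega'}g\|_{L_p(\mu)}\le\frac{Cp}{p-1}\|g\|_{L_p(\mu)}\qquad\text{for }p>1,
\end{equation}
where $C$ depends only on $d$.

Fix any pattern $\omega'$ and $x\in\supp\mu$, and let $\Delta:=\sum_{\omega''\prec\omega'}(f_{\omega''}-\tilde f_{\omega''})$. Condition on the data used for the patterns below $\omega'$; these are independent of the cases in $I_{\omega'}$. Given which cases fall in $B_r^{\omega'}(x)$, their residuals are independent. Since the data are MCAR, their common mean $\theta_r$ is the $\mu$-average of $f_{\omega'}+\Delta$ over that ball. By Hoeffding's inequality, with probability at least $1-C\log_+(n)e^{-\lambda/2}$,
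\begin{equation}\label{ints}
[\theta_r-w_r,\theta_r+w_r]\subseteq J_r\subseteq[\theta_r-3w_r,\theta_r+3w_r]\qquad\text{for all radii }r\text{ with }k_r>0 .
\end{equation}
Suppose that \eqref{ints} holds. If $\omega'\notin\bOs$, then $|\theta_r|\le\mathsf M_{\omega'}\Delta(x)$ for all $r$, and hence $|\tilde f_{\omega'}(x)|\le\mathsf M_{\omega'}\Delta(x)$.

Now let $\omega'\preceq\omega\in\Os$, and suppose that $s:=s_\omega(x)<1$. Choose $r^*\in\cT$ with $\frac12s^{1/\beta_\omega}<r^*\le s^{1/\beta_\omega}$. Since $\rho_\omega\le1$, we have $s^{1/\beta_\omega}\ge1/n$, so $r^*$ is one of the radii used by the algorithm. By \eqref{mass} and Chernoff's bound, $w_{r^*}\lesssim s$ with probability at least $1-e^{-c\lambda}$. For $r\le r^*$,
\[
|\theta_r-f_{\omega'}(x)|\le\delta:=\mathsf M_{\omega'}\Delta(x)+C_{\rm S}s .
\]
If $\hat r\ge r^*$, the error of $\tilde f_{\omega'}(x)$ is at most $\delta+3w_{r^*}$. Otherwise $2\hat r\le r^*$, and $J_{2\hat r}$ is disjoint from some $J_r$ with $r\le\hat r$. Then \eqref{ints} gives $w_r\le|\theta_r-\theta_{2\hat r}|\le2\delta$, so the error is at most $7\delta$.

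Let $E_{\omega'}(x)$ be the indicator that one of the high-probability events above fails, so that $\EE E_{\omega'}(x)\lesssim\log_+(n)e^{-c\lambda}$. We have shown that, on $\supp\mu$,
\[
|\tilde f_{\omega'}-f_{\omega'}|\lesssim\sum_{\omega''\prec\omega'}\mathsf M_{\omega'}(\tilde f_{\omega''}-f_{\omega''})+\sum_{\omega\in\Os}s_\omega+E_{\omega'};
\]
the bound is trivial where some $s_\omega$ equals $1$. By iteration, the error of $\frac12+\sum_{\omega'}\tilde f_{\omega'}$ is at most a constant times a sum of boundedly many functions $U$. Each is obtained by applying at most $d$ maximal operators to some $E_{\omega'}$ or some $s_\omega$. By Lemma~\ref{peel}(i), it remains to bound each $\Phi(U)$.

If $U$ comes from $E_{\omega'}$, then \eqref{max} with $p=2$ gives $\Phi(U)\le2\,\EE U(X)\lesssim\{\log_+(n)e^{-c\lambda}\}^{1/2}\lesssim n^{-(1+\alpha)/2}$, which suffices. Now suppose that $U$ comes from $s_\omega$. Write $m=n_\omega/\lambda$ and drop the subscript $\omega$ from the exponents.
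\begin{itemize}
\item If $\alpha\beta>D$, then $s_\omega$ is constant and $U=s_\omega$. Lemma~\ref{peel}(iii) gives $\Phi(U)\lesssim\psi^\circ_\omega(m)$.
\item If $\alpha\beta\le D$ and $p:=\gamma q>1$, then integrating \eqref{weak} over $[m^{-1/q},1]$ gives $\|s_\omega\|_p^p\lesssim m^{-\gamma}\log_+n$. By \eqref{max}, Markov's inequality and Lemma~\ref{peel}(ii), $\Phi(U)\lesssim\log_+(n)\psi_\omega(m)$.
\item If $\gamma q\le1$, then the same integration gives $\|s_\omega\|_1\lesssim\psi_\omega(m)$. Take $p=1+1/\log_+n$. Since $s_\omega\le1$ and $\psi_\omega(m)\ge1/n$, we have $\|s_\omega\|_p\le\|s_\omega\|_1^{1/p}\lesssim\psi_\omega(m)$. So \eqref{max} gives $\Phi(U)\le2\|U\|_p\lesssim\log_+^d(n)\psi_\omega(m)$.
\end{itemize}
In the last two cases $\psi_\omega=\psi^\circ_\omega$, and the proof is complete. \qed

\end{document}
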